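\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}

\begin{document}

\title{A note on the lower bound in Gonek's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann Hypothesis and the simplicity of the zeros, we show that the sum of $|\zeta'(\rho)|^{-2}$ up to height $T$ is strictly larger than half of its conjectured value for all large $T$. The excess is larger than any fixed multiple of $T/\log T$, and is $\gg T\log\log T/\log T$ for almost all $T$. We obtain this as the limiting case of a lower bound for the mean square of $1/\zeta(\frac12+\delta+it)$ which is uniform as $\delta\to0$ and does not require simple zeros. We also show that any power saving in the two-point Chowla conjecture, uniform in the shift, would raise the leading constant.
\end{abstract}

\maketitle

\section{Introduction}

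Suppose that the Riemann Hypothesis (RH) holds and that the non-trivial zeros $\rho=\frac12+i\gamma$ of the zeta-function are simple, and put
\[
S(T)=\sum_{0<\gamma\le T}\frac1{|\zeta'(\rho)|^2}.
\]
The size of this sum was predicted by Gonek \cite{G2}. Hughes, Keating and O'Connell \cite{HKO} reached the same prediction through random matrix theory.

\medskip
\noindent{\bf Conjecture.} {\it Under these hypotheses, $S(T)\sim \dfrac{3}{\pi^3}\,T$ as $T\to\infty$.}
\medskip

\noindent For the relevance of $S(T)$ to the partial sums of the M\"obius function $\mu$, see Ng \cite{N}. Gonek \cite{G1} proved that $S(T)\gg T$, and Milinovich and Ng \cite{MN} showed that
\begin{equation}\label{MN}
S(T)\ge\Big(\frac3{2\pi^3}-\varepsilon\Big)T
\end{equation}
for each fixed $\varepsilon>0$ and all large $T$. Later work has given lower bounds for other negative moments \cite{HLZ,GZ}, upper bounds over subfamilies of the zeros \cite{BFM}, and analogues of \eqref{MN} for Dirichlet $L$-functions \cite{PC}. To our knowledge \eqref{MN} has remained the best lower bound for $S(T)$. We remove the $\varepsilon$ and add a positive secondary term.

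\medskip
\noindent{\bf Theorem 1.} {\it Assume RH and that all zeros of $\zeta(s)$ are simple.

{\rm(i)} For every fixed $A>0$ and all sufficiently large $T$,
\[
S(T)\ge\frac3{2\pi^3}\,T+A\,\frac{T}{\log T}.
\]

{\rm(ii)} There are an absolute constant $c>0$ and a set $\mathcal T\subset[3,\infty)$, satisfying $\int_{\mathcal T\cap[3,X]}dt/t\ll(\log X)^{1-c}$, such that for all $T\ge3$ outside $\mathcal T$,}
\[
S(T)\ge\frac3{2\pi^3}\,T+c\,\frac{T\log\log T}{\log T}.
\]
\medskip

We approach $S(T)$ through the integral
\[
I(\delta,T)=\int_0^T\frac{dt}{|\zeta(\frac12+\delta+it)|^2}.
\]
Near a simple zero we have $1/\zeta(s)=1/(\zeta'(\rho)(s-\rho))+O(1)$. Hence, for fixed $T$, the hypotheses of Theorem 1 give
\begin{equation}\label{limit}
S(T)\ge\lim_{\delta\to0^+}\frac\delta\pi\, I(\delta,T),
\end{equation}
with equality unless $T$ is an ordinate. Both \eqref{MN} and Theorem 1(i) are therefore contained in the next result, in which multiple zeros are allowed.

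\medskip
\noindent{\bf Theorem 2.} {\it Assume RH and fix $A,B\ge1$. If $T$ is sufficiently large, then for every $0<\delta\le B/\log T$,}
\[
I(\delta,T)\ge\frac{3T}{\pi^2\delta}\Big(\frac1{1+T^{-2\delta}}+\frac A{\log T}\Big).
\]
\medskip

Negative moments of this kind are studied in \cite{G1,BF}. The diagonal terms predict $I(\delta,T)\sim 3T/(\pi^2\delta)$. A partial sum of length $T$ of the Dirichlet series of $1/\zeta(s)$ accounts for the proportion $1-T^{-2\delta}$ of this, which tends to zero with $\delta\log T$. The proportion in Theorem 2 is larger, and always exceeds one half.

One would most like to prove $S(T)\ge(3/\pi^3-\varepsilon)T$. We do not achieve this, and under the hypotheses of Theorem 1 alone we do not improve the coefficient of $T$. We can improve it under a further assumption.

\medskip
\noindent{\bf Theorem 3.} {\it Assume RH and that all zeros of $\zeta(s)$ are simple. Suppose also that, for some $0<\eta\le\frac12$, we have $\sum_{n\le x}\mu(n)\mu(n+h)\ll x^{1-\eta}$ uniformly for $1\le h\le x^\eta$. Then}
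\[
\liminf_{T\to\infty}\frac{S(T)}T\ge\frac1{2-\eta}\cdot\frac3{\pi^3}.
\]
\medskip

An analogy, which is not used in the proofs, suggests why the factor one half is hard to improve. Let $Z(z)$ have degree $N$, with $Z(0)=1$ and with distinct $2N$-th roots of unity as its zeros. Write $1/Z(z)=\sum h_nz^n$. Since $(1-z^{2N})/Z(z)$ is a polynomial of degree $N$, the sequence $h_n$ has period $2N$ and vanishes for $N<n<2N$. Up to a rotation, the characteristic polynomials of Tao's alternative circular unitary ensemble \cite{Ta,RV} are of this form. In that ensemble $|h_n|^2$ has mean $1$ for $n\le N$, as it does for every $n$ in the unitary group. So the mean square of $1/Z$ on $|z|=e^{-\delta}$ is $(1-e^{-2\delta(N+1)})/(1-e^{-4\delta N})$ times its unitary value. For $N\approx\log T$ this is asymptotic to $1/(1+T^{-2\delta})$. Thus the leading terms in Theorems 1 and 2 are attained in the standard model of the Alternative Hypothesis.

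\section{Proof of the Theorems}

As in \cite{MN}, which follows Rudnick and Soundararajan \cite{RS}, we compare $1/\zeta$ with a test function built from $\mu$. Here the test function is allowed to have length any fixed power of $T$.

Let $T$ be large, fix $B\ge1$, and set
\begin{gather*}
L=\log T,\qquad 0<\delta\le B/L,\qquad 0\le Y\le BL,\\
K=2L+Y,\qquad U=K-\tfrac12(L+1),\qquad q=e^{-2\delta K},\qquad \alpha=\frac1{1-q}\ll\frac1{\delta L}.
\end{gather*}
Let $\tau$ lie in $J=[T^{3/4},T-T^{3/4}]$. Implied constants may depend on $B$ and on fixed smooth functions. Unless we say otherwise, they are independent of $\delta$, $Y$ and $\tau$. We write $\widehat F(z)=\int_{\mathbb R}F(u)e^{-izu}\,du$.

Fix a real smooth function $\kappa$ supported in $[0,1]$ with $\int\kappa^2=1$. Put $k(v)=T^{1/4}\kappa(T^{1/2}v)$ and $\phi(z)=\widehat k(z-\tau)$, and define
\[
D(u,\tau)=\sum_n\frac{\mu(n)}{n^{1/2+i\tau}}\,k(u-\log n),\qquad P(u)=\int_J|D(u,\tau)|^2\,d\tau .
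\]
Both vanish for $u\le0$. Let $f$ be a translate of a fixed smooth function, with $0\le f\le1$, $f(u)=1$ for $u\le U$, and $f(u)=0$ for $u\ge U+\frac12$. Set
\[
g_\pm(u)=e^{i\tau u}\sum_n\frac{\mu(n)}{n^{1/2\pm\delta+i\tau}}\,k(u-\log n),\qquad F_\pm=fg_\pm,\qquad \zeta_\pm(z)=\zeta(\tfrac12\pm\delta+iz).
\]
Our test function is
\[
G(t)=\widehat F_+(t)-q\,\frac{\zeta_-(t)}{\zeta_+(t)}\,\widehat F_-(t).
\]
On RH, by \cite[Theorem 14.16]{T}, there is a $T_1\in[T-2,T]$ such that
\begin{equation}\label{height}
1/\zeta(\sigma\pm iT_1)\ll T\qquad(\tfrac12\le\sigma\le2).
\end{equation}
Expanding $|\phi/\zeta_+-\alpha G|^2\ge0$ and integrating over $[1,T_1]$, we get
\begin{equation}\label{cauchy}
\frac1{2\pi}\int_0^T\frac{|\phi(t)|^2}{|\zeta_+(t)|^2}\,dt\ge2\alpha\,\Re M_1-\alpha^2M_2,
\end{equation}
where
\[
M_1=\frac1{2\pi}\int_1^{T_1}\frac{\phi(t)}{\zeta_+(t)}\,\overline{G(t)}\,dt\qquad\text{and}\qquad M_2=\frac1{2\pi}\int_{\mathbb R}|G(t)|^2\,dt.
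\]

\medskip
\noindent{\bf Proposition 1.} {\it Assume RH. Writing $f=f(u)$ and $D=D(u,\tau)$, we have
\begin{equation}\label{m1}
M_1=\int fe^{-2\delta u}|D|^2\,du+O(T^{-1/3})
\end{equation}
and}
\begin{equation}\label{m2}
M_2\le\int\Big\{f^2e^{-2\delta u}+q^2f^2e^{2\delta(L+u)}-2qf\big(e^{-2\delta u}-1+f\big)\Big\}|D|^2\,du+O(\delta T^{-1/3}).
\end{equation}
\medskip

To describe $P(u)$, fix an integer $j\ge2$ and put
\[
C_h(v)=e^{-v}\Big|\sum_{n\le e^v}\mu(n)\mu(n+h)\Big|\le1,\qquad E(v)=\sum_{h\ge1}\frac{C_h(v)}{(1+hTe^{-v})^{j}}.
\]

\medskip
\noindent{\bf Proposition 2.} {\it For $0\le y\le L$,
\begin{equation}\label{short}
\int_0^yP(u)\,du=\frac6{\pi^2}Ty+O(T).
\end{equation}
For fixed $0<\varepsilon<1$, large $T$ and all $y\ge L$,}
\begin{equation}\label{long}
\frac1T\int\kappa(u-y)^2P(u)\,du\ge\frac6{\pi^2}(1-\varepsilon)-O_{\varepsilon,j}\Big(T^{-1/2}+\int_{y-1}^{y+1}E(v)\,dv\Big).
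\end{equation}
\medskip

We also quote two recent unconditional results on Chowla's conjecture.

\medskip
\noindent{\bf Lemma 1.} {\it {\rm(a)} For each fixed $h\ge1$ we have $C_h(v)\to0$ as $v\to\infty$.

{\rm(b)} There is an absolute constant $0<c_1<1$ with the following property. For large $X$ there is a set $\mathcal X\subset[\sqrt X,X]$ with $\int_{\mathcal X}dx/x\ll(\log X)^{1-c_1}$ such that
\[
\sum_{N<n\le2N}\mu(n)\mu(n+h)\ll N(\log X)^{-c_1}
\]
whenever $1\le h\le(\log X)^{c_1}$ and $N\in[\sqrt X,X]\setminus\mathcal X$.}

\begin{proof}
Part (a) is the case $f_1=f_2=\mu$ of OpenAI's theorem \cite[Theorem 1.2]{O}. Part (b) is the non-pretentious case of Tao and Ter\"av\"ainen \cite[Theorem 3.1]{TT}, which builds on Pilatte \cite{P}, with $g_1=g_2=\mu$, $W=1$ and $\mathcal L=(\log X)^{1/4}$. In each case the non-pretentiousness hypothesis depends only on the values at primes, and it is known for the Liouville function; see \cite[Section 1]{MRT}.
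\end{proof}

\begin{proof}[Proof of Theorem 2]
Insert Proposition 1 into \eqref{cauchy} and use $\alpha=\alpha^2(1-q)$. The right-hand side of \eqref{cauchy} is then at least
\[
\alpha^2\int\Big\{f^2\big(e^{-2\delta u}-e^{-2\delta(2K-L-u)}\big)+2f(1-f)\big(e^{-2\delta u}-q\big)\Big\}|D|^2\,du-O(\delta^{-1}T^{-1/3}).
\]
On the support of $f$ we have $u\le K-\frac12L$, so both terms in the braces are non-negative. We may therefore discard the range $u>U$. Now integrate over $\tau\in J$. Since $\int|\widehat k|^2=2\pi$, we obtain
\begin{equation}\label{key}
I(\delta,T)\ge\int_0^Uw(u)P(u)\,du-O(\delta^{-1}T^{2/3}),\qquad w(u)=\frac{e^{-2\delta u}-e^{-2\delta(2K-L-u)}}{(1-q)^2}.
\end{equation}
The weight $w$ is positive and decreasing on $[0,U]$, and $w(0)\le2\alpha\ll1/(\delta L)$. Moreover $L+Y+1\le U$, and a direct calculation gives
\[
\int_0^{L+Y}w(u)\,du=\frac{\Psi(Y)}{2\delta},\qquad\text{where}\quad\Psi(Y)=\frac{1-e^{-2\delta(L+Y)}}{1-e^{-2\delta(2L+Y)}}.
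\]

By \eqref{short} and integration by parts,
\[
\int_0^Lw(u)P(u)\,du=\frac6{\pi^2}T\int_0^Lw(u)\,du+O(Tw(0)).
\]
Since $P\ge0$ and $w$ is decreasing,
\[
\int_L^Uw(u)P(u)\,du\ge\int_L^{L+Y}w(y+1)\int\kappa(u-y)^2P(u)\,du\,dy .
\]
We apply \eqref{long} to the inner integral, and note that $\int_L^{L+Y}(w(y)-w(y+1))\,dy\le w(0)$. After rescaling $\varepsilon$ by a constant depending on $B$, we conclude that for each fixed $\varepsilon>0$,
\begin{equation}\label{master}
I(\delta,T)\ge\frac{3T}{\pi^2\delta}\Big(\Psi(Y)-\frac{\varepsilon Y+O_{\varepsilon,j}(1+\mathcal E)}L\Big),\qquad\mathcal E=\mathcal E(T,Y)=\int_{L-1}^{L+Y+1}E(v)\,dv.
\end{equation}

Now $\Psi(0)=1/(1+T^{-2\delta})$, and for $0\le Y\le L$,
\[
\Psi'(Y)=\frac{2\delta e^{-2\delta(L+Y)}(1-e^{-2\delta L})}{(1-e^{-2\delta(2L+Y)})^2}\ge\frac{2\delta e^{-4B}\cdot2\delta Le^{-2B}}{(6\delta L)^2}=\frac{2c_0}L,
\]
where $c_0=e^{-6B}/18$. Taking $\varepsilon=c_0$ and $j=2$ in \eqref{master}, we find that
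\begin{equation}\label{gain}
I(\delta,T)\ge\frac{3T}{\pi^2\delta}\Big(\frac1{1+T^{-2\delta}}+\frac{c_0Y-O(1+\mathcal E)}L\Big)\qquad(0\le Y\le L),
\end{equation}
with an implied constant depending only on $B$. For fixed $Y$, Lemma 1(a) and dominated convergence in $h$ show that $\mathcal E(T,Y)\to0$ as $T\to\infty$. The theorem follows on choosing $Y$ large in terms of $A$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Part (i) follows from Theorem 2 and \eqref{limit}.

For part (ii), take $B=1$ and $j=2$. Let $R$ be large and put
\[
d_h(v)=e^{-v}\Big|\sum_{e^v<n\le2e^v}\mu(n)\mu(n+h)\Big|.
\]
Lemma 1(b) with $X=e^R$ gives $\int_{R/2}^Rd_h(v)\,dv\ll R^{1-c_1}$ for $h\le R^{c_1}$. A dyadic decomposition gives
\[
C_h(v)\le2^{-m}+\sum_{i=1}^m2^{-i}d_h(v-i\log2).
\]
Taking $m=\lfloor R/10\rfloor$, we get $\int_{0.6R}^RC_h(v)\,dv\ll R^{1-c_1}$ for the same $h$. Let $Y=\frac14c_1\log R$. Using $C_h\le1$ when $h>R^{c_1}$, we have
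\[
\int_{0.7R}^{0.9R}\mathcal E(e^L,Y)\,dL\ll Y\sum_{h\ge1}\frac1{(1+he^{-Y})^2}\int_{0.6R}^RC_h(v)\,dv\ll Ye^{2Y}R^{1-c_1}\ll R^{1-c_1/3}.
\]
Thus $\mathcal E\le1$ for all $L\in[0.7R,0.9R]$ outside a set of measure $O(R^{1-c_1/3})$. For the remaining $L$, \eqref{gain} and \eqref{limit} give the stated bound, because $Y\ge\frac14c_1\log\log T$. Let $R$ run through the powers of $9/7$ and sum the exceptional measures. This proves (ii), once a bounded initial interval is added to $\mathcal T$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Take $B=1$ and $Y=\nu L$, where $0<\nu<\eta/(1-\eta)$ is fixed. Then $\eta'=\nu/(1+\nu)<\eta$. For $x=e^v$ with $L-1\le v\le L+Y+1$ we have $x/T\ll x^{\eta'}$. Splitting the sum over $h$ at $x^\eta$, we get
\[
E(v)\ll x^{\eta'-\eta}+x^{j\eta'-(j-1)\eta}.
\]
If $j$ is large enough, both exponents are negative and $\mathcal E\ll1$. As $\delta\to0$ we have $\Psi(Y)\to(1+\nu)/(2+\nu)$. So \eqref{master} and \eqref{limit} give
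\[
\liminf_{T\to\infty}\frac{S(T)}T\ge\frac3{\pi^3}\Big(\frac{1+\nu}{2+\nu}-\varepsilon\Big).
\]
Now let $\varepsilon\to0$ and $\nu\to\eta/(1-\eta)$.
\end{proof}

The main new point is \eqref{key}. For a test function longer than $T$, one would expect $M_2$ to involve off-diagonal correlations between $\mu$ and the primes. Instead, the quotient $\zeta_-/\zeta_+$ turns $g_-$ exactly into $g_+$, and only the non-negative quantity $|D|^2$ remains. In particular, if \eqref{short} held with error $o(TL)$ for $y$ up to every fixed multiple of $L$, then \eqref{key} would give the full bound $S(T)\ge(3/\pi^3-\varepsilon)T$. Quotients of horizontally shifted zeta-functions are familiar from the work of Lagarias \cite{La}. Shifted M\"obius polynomials also appear in the work of Bondarenko and Heap \cite{BH} on gaps of half the mean spacing.

It remains to prove the propositions. Sections 3 and 4 treat $M_1$ and $M_2$, and Section 5 treats $P$.

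\section{The estimation of $M_1$}

We assume RH in this section and the next. Put $g(u)=e^{i\tau u}D(u,\tau)$. Since $\widehat k(z)=T^{-1/4}\widehat\kappa(T^{-1/2}z)$, for each fixed $m$ we have
\begin{equation}\label{phi}
\phi(z)\ll_m T^{-1/4}\big(1+T^{-1/2}|z-\tau|\big)^{-m}\qquad(|\Im z|\le1).
\end{equation}
Fourier inversion, applied to each term of an absolutely convergent Dirichlet series, gives
\begin{equation}\label{inv}
g_\pm(u)=\frac1{2\pi}\int_{\Im z=-1}\frac{\phi(z)}{\zeta_\pm(z)}\,e^{izu}\,dz .
\end{equation}
The same formula with $\delta=0$ represents $g$.

\medskip
\noindent{\bf Lemma 2.} {\it {\rm(a)} We have $g_\pm(u)=e^{\mp\delta u}(g(u)+\delta r_\pm(u))$, where
\[
\int_0^K|g|^2\,du\ll T^{1/10}\qquad\text{and}\qquad\int_0^K|r_\pm|^2\,du\ll T^{-9/10}.
\]

{\rm(b)} If $|\Im z|\le1$ and $|z-\tau|\ge\frac12T^{3/4}$, then $\phi(z)$ and $\widehat F_\pm(z)$ are $O(|z-\tau|^{-10})$.}

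\begin{proof}
For small fixed $\theta>0$ we have $1/\zeta(\sigma+it)\ll_\theta(2+|t|)^\theta$ when $\sigma\ge\frac12+\theta$; see \cite[Section 14.2]{T}. Move the integral representing $g$ to the line $\Im z=-\theta$. Plancherel's theorem and \eqref{phi} give
\[
\int|g(u)|^2e^{-2\theta u}\,du=\frac1{2\pi}\int\frac{|\phi(t-i\theta)|^2}{|\zeta(\frac12+\theta+it)|^2}\,dt\ll_\theta T^{2\theta}.
\]
As $K\le(B+2)L$, the first bound in (a) follows by taking $\theta$ small.

The function $r_\pm$ is obtained from $g$ on replacing $k(v)$ by $k(v)(e^{\pm\delta v}-1)/\delta$. This amounts to replacing $\kappa(x)$ by
\[
T^{-1/2}\kappa(x)\,\frac{e^{\pm\delta'x}-1}{\delta'},\qquad\delta'=\delta T^{-1/2}.
\]
This function and each of its derivatives is $O(T^{-1/2})$, uniformly in $\delta$. So the same argument applies with an extra factor $T^{-1/2}$ in \eqref{phi}, and it proves the second bound.

For $\phi$, part (b) follows from \eqref{phi}. The function $e^{-i\tau u}F_\pm(u)$ is supported in $[0,K]$. Its $m$-th derivative is trivially $O_m(T^{O(1)+m/2})$, where the $O(1)$ depends only on $B$. Integrating by parts $m$ times gives $\widehat F_\pm(z)\ll_mT^{O(1)}(T^{1/2}/|z-\tau|)^m$. This suffices when $m$ is large, because $T^{1/2}\ll|z-\tau|^{2/3}$.
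\end{proof}

Write $M_1=I_1-qI_2$, corresponding to the two terms of $G$. Thus
\[
I_1=\frac1{2\pi}\int_1^{T_1}\frac{\phi(z)}{\zeta_+(z)}\,\overline{\widehat F_+(\bar z)}\,dz .
\]
By RH the integrand is holomorphic for $\Im z\le0$. We move the segment down to $\Im z=-1$ and then extend it to the whole line. By \eqref{height} and Lemma 2(b), the two sides and the two tails contribute $O(T^{-1})$. Since $\overline{\widehat F_+(\bar z)}=\int\overline{F_+(u)}e^{izu}\,du$, formula \eqref{inv} gives
\[
I_1=\int f|g_+|^2\,du+O(T^{-1})=\int fe^{-2\delta u}|D|^2\,du+O(T^{-1/3}).
\]
The last step uses Lemma 2(a) and the Cauchy--Schwarz inequality.

The functional equation $\zeta(s)=\chi(s)\zeta(1-s)$ shows that $\overline{\zeta_-(t)}=\chi(\frac12-\delta-it)\zeta_+(t)$ for real $t$. Hence
\[
I_2=\frac1{2\pi}\int_1^{T_1}\phi(z)\,\frac{\chi(\frac12-\delta-iz)}{\zeta(\frac12+\delta-iz)}\,\overline{\widehat F_-(\bar z)}\,dz .
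\]
This time we move the segment up to $\Im z=1$, again meeting no pole. By Stirling's formula, $\chi(\sigma+it)\ll|t|^{1/2-\sigma}$ for bounded $\sigma$ and $|t|\ge1$. The sides therefore contribute $O(T^{-1})$ as before. At $z=t+i$ with $1\le t\le T_1$, the quotient is $O(t^{\delta-1})=O(1/t)$. Also, as $F_-$ is supported in $[0,K]$, Lemma 2(a) gives
\[
|\widehat F_-(t-i)|\le\int|F_-(u)|\,du\ll T^{1/10}.
\]
By \eqref{phi}, we conclude that $I_2\ll T^{1/10+1/4}/\tau+T^{-1}\ll T^{-1/3}$. This proves \eqref{m1}.

\section{The estimation of $M_2$}

Here every error term must carry a factor $\delta$. Opening the square and using Plancherel's theorem, we have
\begin{equation}\label{open}
M_2=\int f^2|g_+|^2\,du+q^2J_1-2q\,\Re J_2,
\end{equation}
where
\[
J_1=\frac1{2\pi}\int_{\mathbb R}\Big|\frac{\zeta_-(t)}{\zeta_+(t)}\Big|^2|\widehat F_-(t)|^2\,dt,\qquad J_2=\frac1{2\pi}\int_{\mathbb R}\frac{\zeta_-(z)}{\zeta_+(z)}\,\widehat F_-(z)\,\overline{\widehat F_+(\bar z)}\,dz .
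\]

We begin with $J_1$. By the functional equation, $|\zeta_-(t)/\zeta_+(t)|=|\chi(\frac12-\delta+it)|$. In the strip $\frac14\le\sigma\le\frac12$, the function $-\Re(\chi'/\chi)(\sigma+it)$ is bounded for $|t|\le1$, and equals $\log(|t|/2\pi)+O(1/|t|)$ for $|t|\ge1$. It is therefore at most $\log\max(|t|,T)$ when $T$ is large. Since $|\chi(\frac12+it)|=1$, integration in $\sigma$ gives
\[
|\chi(\tfrac12-\delta+it)|^2\le\max(|t|,T)^{2\delta}.
\]
For $|t|>T$ we use $|t|^{2\delta}\le1+2\delta|t|\le T^{2\delta}+2\delta|t|$ together with Lemma 2(b). It follows that
\begin{equation}\label{J1}
J_1\le e^{2\delta L}\int f^2|g_-|^2\,du+O(\delta T^{-1}).
\end{equation}

In $J_2$ we move the line to $\Im z=-1$. This is permitted because, for each fixed $\delta$, the quotient $\zeta_-/\zeta_+$ grows at most polynomially in the strip, while the transforms decay rapidly. The only pole crossed is that of $\zeta_-$ at $z=-i(\frac12+\delta)$. At this point $1/\zeta_+(z)=1/\zeta(1+2\delta)\le2\delta$, so the residue is $O(\delta T^{-1})$ by Lemma 2(b). On the new line we have the absolutely convergent expansion
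\[
\frac{\zeta_-(z)}{\zeta_+(z)}=\sum_{d\ge1}\frac{b(d)}{d^{1/2+iz}},\qquad b(d)=\sum_{mn=d}m^\delta\mu(n)n^{-\delta}.
\]
Integrating term by term, we obtain
\[
J_2=\int\overline{F_+(u)}\sum_{d\ge1}\frac{b(d)}{\sqrt d}\,F_-(u-\log d)\,du+O(\delta T^{-1}).
\]
The Dirichlet convolution of $b(n)$ with $\mu(n)n^\delta$ is $\mu(n)n^{-\delta}$, and so
\[
\sum_{d\ge1}\frac{b(d)}{\sqrt d}\,g_-(u-\log d)=g_+(u).
\]
If $f(u)\ne0$ and $d\ge2$, then $u-\log d\le U+\frac12-\log2<U$, and hence $F_-(u-\log d)=g_-(u-\log d)$. Thus the cutoff affects only the term $d=1$, for which $b(1)=1$. Therefore
\begin{equation}\label{J2}
J_2=\int f\,\overline{g_+}\,\big(g_+-(1-f)g_-\big)\,du+O(\delta T^{-1}).
\end{equation}

Finally, insert \eqref{J1} and \eqref{J2} into \eqref{open}, and replace $g_\pm$ by $e^{\mp\delta u}g$. Since $e^{\delta K}\ll1$, Lemma 2(a) and the Cauchy--Schwarz inequality show that this replacement costs $O(\delta T^{-2/5})$. This proves \eqref{m2} and completes the proof of Proposition 1.

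\section{The estimation of $P$}

The mean value theorem of Montgomery and Vaughan \cite{MV} states that
\[
\int_J\Big|\sum_na_nn^{-i\tau}\Big|^2d\tau=\sum_n|a_n|^2\big(|J|+O(n)\big)
\]
for any finite sequence $a_n$. Hence
\[
P(u)=\sum_n\frac{\mu(n)^2}n\,k(u-\log n)^2\big(|J|+O(n)\big).
\]
The integral $\int_0^yk(u-\log n)^2du$ lies in $[0,1]$. It equals $1$ if $\log n\le y-1$, and $0$ if $\log n>y$. Since $\sum_{n\le x}\mu(n)^2=6x/\pi^2+O(\sqrt x)$, it follows that
\[
\int_0^yP(u)\,du=|J|\Big(\frac6{\pi^2}y+O(1)\Big)+O(e^y).
\]
As $|J|=T-2T^{3/4}$, this proves \eqref{short}.

For \eqref{long}, fix a smooth function $W$, compactly supported in $(0,1)$, with $0\le W\le1$ and $\widehat W(0)\ge1-\varepsilon$. For large $T$, the function $W(\tau/T)$ is at most the indicator function of $J$. So the left-hand side of \eqref{long} is at least
\[
\sum_{m,n}\frac{\mu(m)\mu(n)}{\sqrt{mn}}\,\widehat W\Big(T\log\frac mn\Big)\int\kappa(u-y)^2\,k(u-\log m)\,k(u-\log n)\,du .
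\]
By partial summation, the terms with $m=n$ contribute
\[
\widehat W(0)\int k(v)^2\sum_n\frac{\mu(n)^2}n\,\kappa(v+\log n-y)^2\,dv=\frac6{\pi^2}\widehat W(0)+O(e^{-y/2}).
\]
The remaining terms equal $2\Re\sum_{h\ge1}\sum_n\mu(n)\mu(n+h)\,\omega_h(n)$, where
\[
\omega_h(x)=\frac{\widehat W(T\ell)}{\sqrt{x(x+h)}}\int\kappa(v+\log x-y)^2\,k(v)\,k(v-\ell)\,dv,\qquad\ell=\log\Big(1+\frac hx\Big).
\]
The function $\omega_h$ is smooth, and it vanishes unless $|\log x-y|\le1$ and $\ell\le T^{-1/2}$. In that range $\ell\asymp h/x$ and $|x\,d\ell/dx|\le\ell$. Moreover $\|k\|_2=1$, $\|k'\|_2\ll T^{1/2}$, and both $\widehat W$ and $\widehat W'$ decay rapidly. Consequently
\[
\omega_h'(x)\ll_{\varepsilon,j}\frac{1+T\ell+T^{1/2}\ell}{x^2(1+T\ell)^{j+1}}\ll_{\varepsilon,j}\frac1{x^2(1+hT/x)^j}.
\]
Partial summation and the substitution $x=e^v$ now give
\[
\sum_n\mu(n)\mu(n+h)\,\omega_h(n)\ll_{\varepsilon,j}\int_{y-1}^{y+1}\frac{C_h(v)}{(1+hTe^{-v})^j}\,dv .
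\]
Summing over $h$, and noting that $e^{-y/2}\le T^{-1/2}$, we obtain \eqref{long}. This completes the proof of Proposition 2.

\end{document}
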